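\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\B}{\mathcal{B}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[Polynomial tau-functions by descent]{Polynomial tau-functions of the KP, BKP, and $s$-component KP hierarchies by descent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kac, Rozhkovskaya and van de Leur identified the polynomial tau-functions of the KP, BKP and $s$-component KP hierarchies with the zero modes of generating functions of determinant or Pfaffian type. We prove their theorem by one short induction, which serves all three hierarchies and takes place in the ring of polynomials. It does not use the boson-fermion isomorphism, the group orbit of the vacuum, or the Bruhat decomposition. The formulas for the $\lambda$-KdV reductions follow as well.
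\end{abstract}

\maketitle

\section{Introduction}

The theory of tau-functions began with the discovery by M.\,Sato \cite{Sato} that the solutions of the KP hierarchy are parametrized by a Grassmannian and include the Schur polynomials. Date, Jimbo, Kashiwara and Miwa recast the theory in terms of free fermions, and treated in the same way the $s$-component KP and the BKP hierarchies \cite{DJKM1}, \cite{DJKM2}. For BKP, the role of the Schur polynomials is played by the Schur $Q$-polynomials \cite{You}.

All polynomial tau-functions of these hierarchies were found by Kac and van de Leur \cite{KL-KP}, \cite{KL-BKP}, \cite{KL-sKP}. Kac, Rozhkovskaya and van de Leur \cite{KRL} then showed that they are the zero modes of explicit generating functions. For KP these are the series
\[
\prod_{1\le i<j\le l}(u_j-u_i)\prod_{i=1}^l A_i(u_i)\exp\Big(\sum_{k\ge1}t_ku_i^k\Big),\qquad A_i(u)\in\bC[u,u^{-1}].
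\]
The difficult part is that no tau-function is missed. In \cite{KRL}, \cite{KL-BKP} and \cite{KL-sKP} this takes three steps. First, the ring of polynomials is identified with a spin module. Next, one invokes the theorem that the solutions of the bilinear identity form the group orbit of the vacuum (\cite{KP}, Theorem 5.1, and \cite{KL-spin}, Theorem 1.2). Finally, the orbit is cut into Schubert cells by the Bruhat decomposition, and each cell is computed, separately in types $A$ and $B$. The later descriptions in \cite{HO} and \cite{R} rely on these classifications.

In this note we prove the theorem of \cite{KRL} without any of the three steps. Let $\tau$ be a tau-function, and let $Y$ be an annihilation operator with $Y\tau\ne0$. Then $Y\tau$ is a tau-function, and the bilinear identity, contracted with a linear functional, reads
\[
\tau=X\,(Y\tau),
\]
where $X$ is an explicit linear combination of modes of the vertex operator. Fewer annihilation operators act non-trivially on $Y\tau$ than on $\tau$, so by repeating this step we arrive at a constant. Thus $\tau$ is a product of such operators $X$ applied to the vacuum, and this product is the required zero mode. The proof is self-contained, apart from the determinant formulas of Vandermonde and Laplace and the Pfaffian identity of Schur.

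The theorem is not new, and the tools are familiar. The relations of Section \ref{sec:vertex} go back to \cite{DJKM1}, \cite{DJKM2}. The generating functions and Lemma \ref{lem:step}\,a) are in \cite{KRL}. The map $\tau\mapsto Y\tau$ is a Darboux transformation, see \cite{YC}, \cite{Z}, and splitting off one vector at a time is a classical device for decomposable multivectors and pure spinors \cite{Ch}. Closest to our key step, Lemma \ref{lem:step}\,b), is the proof of Theorem 2.1 of \cite{KL-spin} on the modified DKP hierarchy. There the same kind of computation is made for two vectors already known to lie on group orbits, after one of them has been moved to the vacuum. Our contribution is the observation that the computation needs no knowledge of the orbit, and that iterating it gives the whole classification.

Section \ref{sec:vertex} contains the definitions and the relations between vertex operators, and Section \ref{sec:descent} the descent. We deduce Theorems 3.1, 5.1 and 5.2 of \cite{KRL} (KP and $s$-component KP) in Section \ref{sec:KP}, and Theorem 4.1 of \cite{KRL} (BKP) in Section \ref{sec:BKP}. Section \ref{sec:KdV} is an application to the $\lambda$-KdV hierarchy.

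We write $\{A,B\}=AB+BA$. The \emph{zero mode} of a series is its constant term, and $\Res_u$ is the coefficient of $u^{-1}$. The symbols $\bN$ and $\bZ_+$ stand for $\{1,2,\dots\}$ and $\{0,1,\dots\}$.

\section{Vertex operators and bilinear identities: overview}\label{sec:vertex}

\subsection{Shifts of arguments}
For $t=(t_1,t_2,\dots)$ put
\[
H(t,u)=\exp\Big(\sum_{k\in\bN}t_ku^k\Big)=\sum_{k\in\bZ}S_k(t)u^k,\qquad [x]=\Big(x,\frac{x^2}2,\frac{x^3}3,\dots\Big).
\]
(In the notation of \cite{KRL}, $t_k=p_k/k$.) Then, as power series in $v$,
\begin{equation}\label{shift}
H(t\mp[u^{-1}],v)=(1-v/u)^{\pm1}H(t,v).
\end{equation}

\begin{lemma}\label{lem:const}
If a polynomial $g$ involves one of the $t_k$, then $g(t-[x])$ depends on $x$.
\end{lemma}
\begin{proof}
For the least such $k$, the coefficient of $x^k$ is $-k^{-1}\partial g/\partial t_k\neq0$.
\end{proof}

\subsection{Charged fermions}
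Fix $s\in\bN$, and let $\B_s=\bC[z_a^{\pm1},t_k^{(a)};\ 1\le a\le s,\ k\in\bN]$. For $m\in\bZ^s$ write $z^m=z_1^{m_1}\cdots z_s^{m_s}$ and $|m|=m_1+\dots+m_s$. Put $H^{(a)}(u)=H(t^{(a)},u)$, and let $[x]_a$ denote the shift by $[x]$ of the variables $t^{(a)}$ alone. For a polynomial $g(t)$ define
\begin{equation}\label{psi}
\psi^{\pm(a)}(u)(z^mg)=(-1)^{m_1+\dots+m_{a-1}}\,z^mz_a^{\pm1}\,u^{\pm m_a}H^{(a)}(u)^{\pm1}\,g(t\mp[u^{-1}]_a).
\end{equation}
The \emph{modes} are given by $\psi^{\pm(a)}(u)=\sum_{k\in\bZ+1/2}\psi_k^{\pm(a)}u^{-k-1/2}$. Those with $k>0$, the coefficients of the negative powers of $u$, are called \emph{positive}. Since \eqref{psi} is a Laurent series in $u$, each element of $\B_s$ is killed by all modes with $k\gg0$. Let $V^\pm$ be the linear span of the $\psi_k^{\pm(a)}$.

\begin{proposition}\label{prop:psi}
\begin{enumerate}[label=\alph*)]
\item $\{\psi_k^{\pm(a)},\psi_n^{\pm(b)}\}=0$ and $\{\psi_k^{+(a)},\psi_n^{-(b)}\}=\delta_{a,b}\delta_{k,-n}$.
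\item The elements of $\B_s$ killed by all positive modes are the constants.
\end{enumerate}
\end{proposition}
\begin{proof}
a) Let $\mu,\nu=\pm1$. By \eqref{shift} and \eqref{psi}, $\psi^{\mu(a)}(u)\psi^{\nu(b)}(v)(z^mg)=K\cdot R$. Here $K$ is $1$ for $a<b$, is $-1$ for $a>b$, and is $(u-v)^{\mu\nu}$, expanded in powers of $v/u$, for $a=b$. The factor
\[
R=(-1)^{\sum_{c<a}m_c+\sum_{c<b}m_c}\,z^mz_a^\mu z_b^\nu\, u^{\mu m_a}v^{\nu m_b}H^{(a)}(u)^\mu H^{(b)}(v)^\nu g(t-\mu[u^{-1}]_a-\nu[v^{-1}]_b)
\]
does not depend on the order of the two fields. Hence they anticommute, unless $a=b$ and $\mu=-\nu$. In that case the two factors $K$ add up to $\delta(u,v)=\sum_{i\in\bZ}u^iv^{-i-1}$. Multiplication by $\delta(u,v)$ allows us to set $v=u$ in $R$, which gives $z^mg$. So the anticommutator is $\delta(u,v)$.

b) As $H^{(a)}(u)$ is an invertible power series, $\sum_m z^mg_m$ is killed by all positive modes if and only if none of the Laurent polynomials $u^{\pm m_a}g_m(t\mp[u^{-1}]_a)$ contains a negative power of $u$. These contain the terms $u^{\pm m_a}g_m(t)$. So the condition says that $g_m=0$ for $m\ne0$ and, by Lemma \ref{lem:const}, that $g_0$ is constant.
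\end{proof}

\subsection{Neutral fermions}
Let $\B_{odd}=\bC[t_1,t_3,t_5,\dots]$. Put $\tilde t=(2t_1,0,2t_3,0,\dots)$ and $Q(u)=H(\tilde t,u)$. For $g\in\B_{odd}$ define
\[
\varphi(u)g=\sum_{k\in\bZ}u^{-k}\varphi_kg=Q(u)\,g(t-[u^{-1}]).
\]
Again the modes with $k>0$ are called positive, and $\varphi_kg=0$ for $k\gg0$. Note that $\varphi_0(1)=1$. Let $V^0$ be the linear span of the $\varphi_k$. The shift $t\mapsto t-[u^{-1}]$ multiplies $Q(v)$ by
\begin{equation}\label{f}
f(u,v)=\frac{1-v/u}{1+v/u}=1+2\sum_{k\in\bN}(-v/u)^k.
\end{equation}

\begin{proposition}\label{prop:phi}
\begin{enumerate}[label=\alph*)]
\item $\{\varphi_k,\varphi_n\}=2(-1)^k\delta_{k,-n}$.
\item The elements of $\B_{odd}$ killed by all positive modes are the constants.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $\varphi(u)\varphi(v)g=f(u,v)R$, where $R=Q(u)Q(v)g(t-[u^{-1}]-[v^{-1}])$ is symmetric in $u,v$ and equals $g$ at $v=-u$. Since $f(u,v)+f(v,u)=2\sum_{k\in\bZ}(-v/u)^k$, we get a). Part b) is Lemma \ref{lem:const}, because $Q(u)$ is an invertible power series.
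\end{proof}

\subsection{The bilinear identities}
The bilinear identities of the $s$-component KP and of the BKP hierarchy both have the form
\begin{equation}\label{bilinear}
\Omega(\tau\otimes\tau)=\theta\,\tau\otimes\tau,
\end{equation}
where, respectively,
\begin{align*}
\tau&\in\B_s,&\theta&=0,&\Omega&=\sum_{a,k}\psi_k^{+(a)}\otimes\psi_{-k}^{-(a)}=\Res_u\sum_a\psi^{+(a)}(u)\otimes\psi^{-(a)}(u),\\
\tau&\in\B_{odd},&\theta&=1,&\Omega&=\sum_{k}(-1)^k\varphi_k\otimes\varphi_{-k}.
\end{align*}
On any given tensor these sums are finite. A \emph{polynomial tau-function} is a non-zero solution of \eqref{bilinear}. In both cases $\tau=1$ is one. The KP hierarchy is the case $s=1$.

Call $\tau\in\B_s$ \emph{regular} if it is killed by all $\psi_k^{+(a)}$ with $k>0$, that is, if all $\psi^{+(a)}(u)\tau$ are power series. By \eqref{psi}, for $n\in\bZ^s$,
\begin{equation}\label{translate}
\psi^{\pm(a)}(u)\,z^n=(-1)^{n_1+\dots+n_{a-1}}u^{\pm n_a}z^n\,\psi^{\pm(a)}(u).
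\end{equation}
Hence $z^n\otimes z^n$ commutes with $\Omega$. So the \emph{translates} $z^n\tau$ of a tau-function are tau-functions, and they are regular as soon as all $n_a$ are large enough.

\section{Factorization of polynomial tau-functions}\label{sec:descent}

We treat the two cases together; statements in parentheses refer to BKP. The anticommutation relations give, for $Y$ in $V^+$, $V^-$ or $V^0$,
\begin{equation}\label{key}
\{\Omega,\,Y\otimes1\}=\kappa\,(1\otimes Y),\qquad \{\Omega,\,1\otimes Y\}=\kappa'\,(Y\otimes1),
\end{equation}
with $(\kappa,\kappa')=(0,1)$, $(1,0)$ or $(2,2)$, respectively. They also show that $Y^2=0$ in the first two cases, and that $Y^2$ is a scalar in the third.

\begin{lemma}\label{lem:step}
Let $\tau$ be a solution of \eqref{bilinear}.
\begin{enumerate}[label=\alph*)]
\item If $Y$ lies in $V^+$ or $V^-$ (resp. $V^0$), then $Y\tau$ is a solution.
\item If $Y$ lies in $V^-$ (resp. $V^0$), $Y^2=0$ and $Y\tau\ne0$, then $\tau=XY\tau$ for some $X$ in $V^+$ (resp. $V^0$).
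\end{enumerate}
\end{lemma}
\begin{proof}
a) By \eqref{key}, $\Omega(Y\otimes Y)-(Y\otimes Y)\Omega=\kappa\,(1\otimes Y^2)-\kappa'\,(Y^2\otimes1)=0$.

b) By \eqref{key} and \eqref{bilinear},
\[
\Omega(Y\tau\otimes\tau)=\kappa\,\tau\otimes Y\tau-\theta\,Y\tau\otimes\tau,\qquad\kappa\ne0.
\]
The vectors $\tau$ and $Y\tau$ are linearly independent, because $Y$ kills the second and not the first. Choose a linear functional $\eta$ with $\eta(\tau)=0$ and $\eta(Y\tau)=1/\kappa$, and apply $1\otimes\eta$. The right-hand side becomes $\tau$. The left-hand side becomes $XY\tau$, where
\begin{equation}\label{X}
X=\sum_{a,k}\eta\big(\psi_{-k}^{-(a)}\tau\big)\,\psi_k^{+(a)}\qquad\Big(\text{resp. }X=\sum_k(-1)^k\eta(\varphi_{-k}\tau)\,\varphi_k\Big).
\end{equation}
The terms with $k\ll0$ vanish. The terms with $k\gg0$ kill $Y\tau$ and can be dropped, which leaves a finite sum.
\end{proof}

\begin{theorem}\label{thm:factor}
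The regular polynomial tau-functions of the $s$-component KP hierarchy (resp. the polynomial tau-functions of the BKP hierarchy) are the non-zero elements
\[
C\,X_1\cdots X_l(1),\qquad C\in\bC,\quad l\in\bZ_+,\quad X_i\in V^+\ (\text{resp. }V^0).
\]
\end{theorem}
\begin{proof}
These elements are solutions by Lemma \ref{lem:step}\,a). In the charged case they are regular, since the elements of $V^+$ anticommute.

For the converse, call $\psi_k^{-(a)}$ (resp. $\varphi_k$) with $k>0$ the \emph{lowering} modes. They square to zero and anticommute with all positive modes. We use induction on the number of lowering modes that do not kill $\tau$, which is finite. If it is zero, then all positive modes kill $\tau$, so $\tau$ is constant by Proposition \ref{prop:psi}\,b) (resp. \ref{prop:phi}\,b)). Otherwise, let $Y$ be a lowering mode with $Y\tau\ne0$. By Lemma \ref{lem:step}, $Y\tau$ is a tau-function and $\tau=XY\tau$. Moreover, $Y\tau$ is killed by $Y$ and by every positive mode that kills $\tau$. So the inductive assumption applies to $Y\tau$.
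\end{proof}

\begin{remark}\label{rem:shape}
For KP and BKP, choose at each step the lowering mode of the largest index $k$ that does not kill $\tau$. Then \eqref{X} is a non-zero multiple of the mode of index $-k$ plus modes of larger index. So $X_i$ begins with the mode of index $-k_i$, where $k_1>\dots>k_l>0$.
\end{remark}

\section{Polynomial tau-functions of the KP and the $s$-component KP hierarchies}\label{sec:KP}

\subsection{Generating functions}
Let $l\in\bN$. For $1\le i\le l$ and $1\le a\le s$ take Laurent series $A_i^{(a)}(u)\in\bC((u))$, and put
\[
T_i^{(a)}(u)=A_i^{(a)}(u)H^{(a)}(u)=\sum_{k\in\bZ}T_{i;k}^{(a)}u^k.
\]
For $\mathbf a=(a_1,\dots,a_l)\in\{1,\dots,s\}^l$ let $\varepsilon(\mathbf a)=(-1)^{\#\{i<j\,:\,a_i<a_j\}}$. Following \cite{KRL}, define
\begin{align*}
T^{\mathbf a}(u_1,\dots,u_l)&=\prod_{i<j}(u_j-u_i)^{\delta_{a_i,a_j}}\prod_{i=1}^lT_i^{(a_i)}(u_i),\\
T(u_1,\dots,u_l)&=\sum_{\mathbf a}\varepsilon(\mathbf a)\,z_{a_1}\cdots z_{a_l}\,T^{\mathbf a}(u_1,\dots,u_l).
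\end{align*}
For $\alpha\in\bZ^l$ let $T^{\mathbf a}_\alpha$ and $T_\alpha$ be the coefficients of $u_1^{\alpha_1}\cdots u_l^{\alpha_l}$ in these series.

Put $I_r=\{i:a_i=r\}$. For $m\in\bZ_+^s$ with $|m|=l$ put $\sigma(m)=\sum_{a<b}m_am_b$, and let $J_m$ be the set of the $l$ pairs $(a,j)$ with $1\le j\le m_a$, ordered lexicographically.

\begin{theorem}\label{thm:sKP}
\begin{enumerate}[label=\alph*)]
\item We have
\begin{align*}
T^{\mathbf a}(u_1,\dots,u_l)&=\prod_{r=1}^s\det\big[u_i^{j-1}T_i^{(r)}(u_i)\big]_{i\in I_r,\ 1\le j\le|I_r|},\\
T(u_1,\dots,u_l)&=\sum_{m\in\bZ_+^s,\,|m|=l}(-1)^{\sigma(m)}z^m\det\big[u_i^{j-1}T_i^{(a)}(u_i)\big]_{1\le i\le l,\ (a,j)\in J_m}.
\end{align*}
\item The coefficients $T^{\mathbf a}_\alpha$ and $T_\alpha$ are given by the same formulas, with each entry $u_i^{j-1}T_i^{(a)}(u_i)$ replaced by $T^{(a)}_{i;\,\alpha_i+1-j}$.
\item Each of $T^{\mathbf a}_\alpha$ and $T_\alpha$ is zero or a polynomial tau-function of the $s$-component KP hierarchy.
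\item Let $\tau$ be a polynomial tau-function of this hierarchy. Every non-constant regular translate $z^n\tau$ is the zero mode of $T(u_1,\dots,u_l)$ for some $l$ and some Laurent polynomials $A_i^{(a)}(u)$. In particular, this holds whenever all $n_a$ are large enough.
\end{enumerate}
\end{theorem}
\begin{proof}
a) The first formula is a product of Vandermonde determinants. For the second, take the Laplace expansion along the $s$ blocks of columns. The term in which the blocks meet the rows $I_1,\dots,I_s$ is $(-1)^{\#\{i<j\,:\,a_i>a_j\}}T^{\mathbf a}$. This sign equals $(-1)^{\sigma(m)}\varepsilon(\mathbf a)$, because $\sigma(m)$ counts the pairs $i<j$ with $a_i\ne a_j$.

b) The variable $u_i$ occurs only in row $i$.

c) The coefficients in question do not involve the terms of $A_i^{(a)}$ of degree greater than $\alpha_i$, so we may assume that all $A_i^{(a)}$ are Laurent polynomials. Put $\Psi_i(u)=\sum_aA_i^{(a)}(u)\psi^{+(a)}(u)$. Then
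\begin{equation}\label{TPsi}
T(u_1,\dots,u_l)=\Psi_l(u_l)\cdots\Psi_1(u_1)(1).
\end{equation}
Indeed, by \eqref{shift} and \eqref{psi}, applying $\psi^{+(a_j)}(u_j)$ contributes $z_{a_j}H^{(a_j)}(u_j)$ and, for each $i<j$, a factor $-1$ if $a_i<a_j$ and a factor $u_j-u_i$ if $a_i=a_j$. The coefficients of $\Psi_i(u)$ lie in $V^+$, so $T_\alpha$ is a solution by Theorem \ref{thm:factor}. If we replace $A_i^{(a)}$ by zero for all $a\ne a_i$, then $T_\alpha$ becomes a translate of $\pm T_\alpha^{\mathbf a}$.

d) By Theorem \ref{thm:factor}, $z^n\tau=X_l\cdots X_1(1)$ with $l\ge1$ and $X_i\in V^+$, the constant being absorbed in $X_1$. Write $X_i=\sum_{a,k}x^{(a)}_{i,k}\psi_k^{+(a)}$, and put $A_i^{(a)}(u)=\sum_kx^{(a)}_{i,k}u^{k+1/2}$. Then $X_i$ is the zero mode of $\Psi_i(u)$, and \eqref{TPsi} gives the claim.
\end{proof}

For $s=1$ we drop the superscripts and divide by $z^l$. The element $z^l\tau$, with $\tau\in\bC[t_1,t_2,\dots]$, is regular precisely when $u^l\tau(t-[u^{-1}])$ is a polynomial in $u$. So Theorem \ref{thm:sKP} takes the following form.

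\begin{theorem}\label{thm:KP}
Let $A_1(u),\dots,A_l(u)\in\bC((u))$ and $T_i(u)=A_i(u)H(t,u)$. Then
\[
\prod_{i<j}(u_j-u_i)\prod_{i=1}^lT_i(u_i)=\det\big[u_i^{j-1}T_i(u_i)\big]=\sum_{\alpha\in\bZ^l}\det\big[T_{i;\,\alpha_i+1-j}\big]\,u_1^{\alpha_1}\cdots u_l^{\alpha_l},
\]
and every non-zero coefficient is a polynomial tau-function of the KP hierarchy. Conversely, every polynomial tau-function $\tau(t)$ is the zero mode of such a series, with Laurent polynomials $A_i(u)$, for each $l\ge\max\{1,\deg_x\tau(t-[x])\}$.
\end{theorem}

\subsection{Remarks and corollaries}
\begin{enumerate}[label=\alph*)]
\item The translation in Theorem \ref{thm:sKP}\,d) is necessary: $z_1z_2^{-1}$ is a tau-function, whereas $T$ has no negative powers of the $z_a$. In \cite{KRL} it appears in the proof of Theorem 5.1\,e), though not in its statement. Since all coefficients of \eqref{TPsi} are regular, the bound on $l$ in Theorem \ref{thm:KP} is sharp.

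\item Every Laurent series can be written as $\beta u^{1-N}H(c,u)$, with $\beta\in\bC$, $N\in\bZ$ and a sequence of constants $c$. Doing so for each $A_i^{(a)}$, we find that the polynomial tau-functions of the $s$-component KP hierarchy are the translates of the non-zero elements
\begin{equation}\label{explicit}
\sum_{m\in\bZ_+^s,\,|m|=l}(-1)^{\sigma(m)}z^m\det\Big[\beta_i^{(a)}S_{N_i^{(a)}-j}\big(t^{(a)}+c_i^{(a)}\big)\Big]_{1\le i\le l,\ (a,j)\in J_m}.
\end{equation}

\item For $s=1$, Remark \ref{rem:shape} allows us to take $N_1>\dots>N_l\ge1$. Reversing the order of the columns, we get a multiple of $\det[S_{\lambda_i-i+j}(t+c_i)]$, where $\lambda_i=N_i-(l+1-i)$ is a partition. This is the formula of \cite{KL-KP}.
\end{enumerate}

\section{Polynomial tau-functions of the BKP hierarchy}\label{sec:BKP}

\subsection{Generating functions}
Take $A_1(u),\dots,A_l(u)\in\bC[u,u^{-1}]$, and put $T^{(i)}(u)=A_i(u)Q(u)$. With $f$ as in \eqref{f}, define
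\[
T(u_1,\dots,u_l)=\prod_{i<j}f(u_i,u_j)\prod_{i=1}^lT^{(i)}(u_i)=\sum_{\alpha\in\bZ^l}T_\alpha\,u_1^{\alpha_1}\cdots u_l^{\alpha_l}.
\]
The product is a Laurent monomial times a power series in $u_1,u_2/u_1,\dots,u_l/u_{l-1}$. For $i<j$ let
\[
\tilde T^{(i,j)}(u_i,u_j)=f(u_i,u_j)T^{(i)}(u_i)T^{(j)}(u_j)=\sum_{a,b\in\bZ}\tilde T^{(i,j)}_{a,b}u_i^au_j^b.
\]
We write $\Pf[M_{ij}]_{i<j}$ for the Pfaffian of the skew-symmetric matrix with the entries $M_{ij}$ above the diagonal.

\begin{theorem}\label{thm:BKP}
\begin{enumerate}[label=\alph*)]
\item For even $l$, $T(u_1,\dots,u_l)=\Pf\big[\tilde T^{(i,j)}(u_i,u_j)\big]_{i<j}$.
\item For even $l$, $T_\alpha=\Pf\big[\tilde T^{(i,j)}_{\alpha_i,\alpha_j}\big]_{i<j}$. The odd case reduces to this one, since appending $A_{l+1}=1$ and $\alpha_{l+1}=0$ does not change $T_\alpha$.
\item Each $T_\alpha$ is zero or a polynomial tau-function of the BKP hierarchy.
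\item Every polynomial tau-function of this hierarchy is the zero mode of $T(u_1,\dots,u_l)$ for some $l$ and some Laurent polynomials $A_i(u)$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{f},
\begin{equation}\label{Tphi}
T(u_1,\dots,u_l)=A_1(u_1)\varphi(u_1)\cdots A_l(u_l)\varphi(u_l)(1).
\end{equation}

a), b) Schur's identity (\cite{Md}, III.8) states that, for even $l$,
\[
\prod_{i<j}\frac{u_i-u_j}{u_i+u_j}=\Pf\Big[\frac{u_i-u_j}{u_i+u_j}\Big]_{i<j}.
\]
Expand both sides in $u_2/u_1,\dots,u_l/u_{l-1}$ and multiply by $\prod_iT^{(i)}(u_i)$. Each index occurs exactly once in each term of a Pfaffian. This gives a), and it also allows us to extract coefficients entry by entry. The last claim of b) follows from \eqref{Tphi} and $\varphi_0(1)=1$.

c), d) The coefficients of $A(u)\varphi(u)$ lie in $V^0$, and any $\sum_kx_k\varphi_k\in V^0$ is the zero mode of $A(u)\varphi(u)$ for $A(u)=\sum_kx_ku^k$. Now apply Theorem \ref{thm:factor} and \eqref{Tphi}. The constant $C$ is absorbed by writing $C=C\varphi_0(1)$.
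\end{proof}

\subsection{Remarks and corollaries}
\begin{enumerate}[label=\alph*)]
\item Replacing $A_i(u)$ by $u^{\alpha_i}A_i(u)$ turns the zero mode into the coefficient $T_\alpha$, for any prescribed $\alpha$. The same is true in Section \ref{sec:KP}.

\item By Remark \ref{rem:shape} we may take $A_i(u)=\beta_iu^{-\lambda_i}H(c_i,u)$, with $l$ even and $\lambda_1>\dots>\lambda_l\ge0$. Hence every polynomial tau-function is a multiple of
\[
\Pf\big[\chi_{\lambda_i,\lambda_j}(\tilde t+c_i,\tilde t+c_j)\big]_{i<j},\qquad
\chi_{a,b}(x,y)=\tfrac12S_a(x)S_b(y)+\sum_{k=1}^b(-1)^kS_{a+k}(x)S_{b-k}(y).
\]
Any constants $c_i$ give a solution, since truncating the series $H(c_i,u)$ at a high order does not affect this Pfaffian. This is the formula of \cite{KL-BKP}.
\end{enumerate}

\section{Polynomial tau-functions of the $\lambda$-KdV hierarchy}\label{sec:KdV}

Let $\lambda=(\lambda_1,\dots,\lambda_s)$ be a partition with $s$ positive parts. The $\lambda$-KdV hierarchy \cite{KL-2003} consists of the $s$-component KP identity and the equations
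\begin{equation}\label{KdV}
\Omega_d(\tau\otimes\tau)=0,\qquad\Omega_d=\sum_{a,k}\psi_k^{+(a)}\otimes\psi^{-(a)}_{d\lambda_a-k},\qquad d\in\bN.
\end{equation}
The following description is due to \cite{KL-sKP} and \cite{KRL}, as is the use of chains of vectors in its proof.

\begin{theorem}
Up to translations and constant factors, the polynomial tau-functions of the $\lambda$-KdV hierarchy are the non-zero elements
\[
\sum_{m\in\bZ_+^s,\,|m|=l}(-1)^{\sigma(m)}z^m\det\Big[\beta_q^{(a)}S_{N_q^{(a)}-p\lambda_a-j}\big(t^{(a)}+c_q^{(a)}\big)\Big]_{(q,p),\ (a,j)\in J_m}.
\]
Here $0\le r<|\lambda|$, $l=k_1+\dots+k_r$, the rows are labeled by $1\le q\le r$ and $0\le p<k_q$, and $N_q^{(a)}\le k_q\lambda_a$ for all $q$ and $a$.
\end{theorem}
\begin{proof}
By \eqref{translate}, the equations \eqref{KdV} are invariant under translations. So by Theorem \ref{thm:factor} it is enough to decide when $\tau=X_1\cdots X_l(1)\neq0$, with $X_i\in V^+$, satisfies them.

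Let $U$ be the quotient of $V^+$ by the span of its positive modes, and let $W\subset U$ be spanned by the images of the $X_i$. The vector $\tau$ is an alternating multilinear function of these images. So they form a basis of $W$, and a change of basis only rescales $\tau$. Moreover, for $X\in V^+$,
\begin{equation}\label{ann}
X\tau=0\iff\text{the image of $X$ lies in $W$}.
\end{equation}
Indeed, if the image is not in $W$, then some linear combination $Y$ of lowering modes has $\{Y,X\}=1$ and $\{Y,X_i\}=0$ for all $i$. Then $Y\tau=0$, so $YX\tau=\tau\neq0$. The other direction is clear.

Define $D\psi_k^{+(a)}=\psi^{+(a)}_{k+\lambda_a}$. This operator descends to $U$, where it is locally nilpotent. We have $\{\Omega_d,1\otimes X\}=D^dX\otimes1$ for $X\in V^+$, and $\Omega_d(\tau\otimes1)=0$ because $\tau$ is regular. Therefore
\[
\Omega_d(\tau\otimes\tau)=\sum_{i=1}^l(-1)^{i-1}(D^dX_i)\tau\otimes X_1\cdots\widehat{X_i}\cdots X_l(1).
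\]
Applying $1\otimes X_i$ to this sum gives $(D^dX_i)\tau\otimes\tau$. So, by \eqref{ann}, the equations \eqref{KdV} hold if and only if $DW\subset W$. By the Jordan normal form, this means that $W$ has a basis $D^pZ_q$, $1\le q\le r$, $0\le p<k_q$, with $D^{k_q}Z_q=0$. In \eqref{explicit}, applying $D$ to a row replaces $N^{(a)}$ by $N^{(a)}-\lambda_a$. This gives the stated formula.

Finally, $r=\dim(W\cap\ker D)$ and $\dim\ker D=|\lambda|$. If $r=|\lambda|$, then $\psi^{+(1)}_{-1/2}\tau=0$, so $z_1^{-1}\tau$ is also regular. We exclude this by starting from a regular translate with the least possible $n_1$.
\end{proof}

\end{document}
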